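# Long-Time Stability of Cartesian Perfectly Matched Layers through Space-Time Interface Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time stability of Bérenger's perfectly matched layer for the wave equation in a three-dimensional box, with edges, corners and arbitrary bounded absorption profiles. The layer is replaced by its time-dependent Steklov–Poincaré operator. We prove that this operator differs from the exact one by a term exponentially small in the total absorption, uniformly in time. Two couplings with the physical domain are analyzed. The usual one is always stable in the empty box, and it converges uniformly in time for nontrapping scatterers. However, for every layer there is a penetrable ball for which it has an exponentially growing mode. The second coupling adds an exponentially small Robin term on the interface, and it is stable for all time and every scatterer.

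**Key words.** perfectly matched layer, long-time stability, time-dependent Steklov–Poincaré operator, Robin transmission conditions, wave equation

## 1. Introduction

Simulations of waves in unbounded media are usually carried out in a box surrounded by the perfectly matched layer (PML) of Bérenger [7]. In practice the absorption varies across the layer, the layer has edges and corners, and the box contains a scatterer. Whether the resulting system is stable over long times is an old question. The aim of this article is to answer it for the scalar wave equation in three dimensions.

The first difficulty is that the layer has no known energy when the absorption varies. Energy estimates for constant absorption are given in [5, 2]. Variable profiles were treated for a flat layer in [12] and for waveguides in [6]. In two dimensions, stability with corners and piecewise constant absorption, and convergence for a layer that thickens like $\log T$ with the final time $T$, were obtained in [9]. For Pauli's equations in a three-dimensional box with variable absorption, well-posedness in exponentially weighted norms is proved in [15]. In the frequency domain, Cartesian layers are analyzed in [8], and radial layers at high frequency in [13].

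The second difficulty is the interaction of the layer with the scatterer. The known mechanisms of growth are backward waves in anisotropic layers [4] and polynomial drift of the fields [1]. It has also long been observed that the layer treats evanescent waves poorly [11]. As far as we know, it had not been decided whether an isotropic layer can make a lossless scatterer unstable. We also know of no error estimate for this problem that is uniform in time.

In this work we use the approach developed for diffusion problems by Hoang, Jaffré, Japhet, Kern and Roberts [16]. A subdomain is replaced by an operator on the space-time interface, the sign of that operator is read from an energy identity, and the coupling is made through either natural or Robin transmission conditions. For waves, positivity of exact exterior operators was used in [3]. Here the subdomain is the layer, and its operator turns out not to be positive. We show that the defect is exponentially small, uniformly in time. This leads to four results:

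- The empty box is stable for all absorption profiles (Theorem 2.1).
- For a nontrapping scatterer, the usual PML converges exponentially, uniformly in time (Theorem 4.2).
- With a small Robin term, the PML is stable for every scatterer (Theorem 4.3).
- Without that term, every PML is unstable for some scatterer (Theorem 5.1).

Several of our tools are classical. Complex stretching and complex distances come from [10, 18], and reflection arguments for layers appear in [12, 8, 19]. We also use a multiplier of Morawetz type [21] and a gluing of resolvents as in [23].

The paper is arranged as follows. Section 2 presents the model problem and treats the empty box. Section 3 adds a nontrapping scatterer. In Section 4 we derive the interface formulation and analyze the two couplings. The unstable example is constructed in Section 5.

## 2. A model problem

Let $Q_0=\prod_{j=1}^3(-l_j,l_j)$ and $Q=\prod_{j=1}^3(-L_j,L_j)$, with $0<l_j<L_j$. Let $D$ be a smooth domain with $0\in D$ and $\overline D\subset Q_0$. We assume that $x\cdot n>0$ on $\Gamma=\partial D$, where $n$ is the outward normal.

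A *scatterer* consists of an obstacle and two coefficients. The obstacle $O$ is Lipschitz, possibly empty, and sound-soft or sound-hard, with $\overline O\subset D$. The coefficients are a scalar $\nu$ and a real symmetric matrix $A$. They are measurable, bounded and uniformly positive, and equal $1$ and $I$ outside $D$. For $f\in C_c^\infty((0,\infty);L^2(D\setminus O))$ we consider

$$\nu\,\partial_t^2u-\nabla\cdot(A\nabla u)=f\quad\text{in }(\mathbb R^3\setminus\overline O)\times(0,\infty),\tag{2.1}$$

with zero initial data.

The absorptions $\sigma_j(x_j)$ are bounded, measurable, even and nonnegative, and vanish for $|x_j|<l_j$. We set

$$\Theta_j=\int_0^{L_j}\sigma_j,\qquad \Theta=\min_j\Theta_j,$$

and assume $\Theta>0$. The PML problem keeps (2.1) in $Q_0$ and imposes $u=0$ on $\partial Q$. In the layer it can be written, as in [14],

$$\begin{aligned}
&\partial_t^2u+(\sigma_1+\sigma_2+\sigma_3)\partial_tu+(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1)u+\sigma_1\sigma_2\sigma_3\psi=\nabla\cdot(\nabla u+\phi),\\
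&\partial_t\psi=u,\qquad(\partial_t+\sigma_j)\phi_j=(\sigma_i+\sigma_k-\sigma_j)\partial_ju+\sigma_i\sigma_k\partial_j\psi,
\end{aligned}$$

where $\{i,j,k\}=\{1,2,3\}$.

We work with Laplace transforms for $s\in\mathbb C_+=\{\operatorname{Re}s>0\}$, and use the same letter for a function and its transform. Put $\gamma_j=1+\sigma_j/s$ and $J=\gamma_1\gamma_2\gamma_3$. Let $V$ be the subspace of $H^1(Q\setminus\overline O)$ defined by the Dirichlet conditions. The weak formulation is to find $u\in V$ such that

$$\mathcal B_s(u,v):=\int_{Q\setminus O}J\Big(s^2\nu uv+\sum_{i,j}\frac{A_{ij}}{\gamma_i\gamma_j}\partial_iu\,\partial_jv\Big)=\int fv\qquad\forall v\in V.\tag{2.2}$$

The form $\mathcal B_s$ is bilinear and symmetric. A time-dependent *solution* is a causal function whose transform exists and solves (2.2) in some right half-plane. We denote it by $u_\sigma$.

We write $\|\cdot\|_{U,T}$ for the norm of $L^2((U\setminus O)\times(0,T))$, and

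$$E_U(w;t)=\frac12\int_{U\setminus O}\big(\nu|\partial_tw|^2+A\nabla w\cdot\nabla w\big).$$

Suppose that $F(s)$ is a holomorphic family of operators between Hilbert spaces, with $\|F(s)\|\le M$ on $\mathbb C_+$. By causality and Plancherel's theorem, the associated convolution satisfies

$$\|F(\partial_t)g\|_{L^2(0,T)}\le M\|g\|_{L^2(0,T)}\qquad\text{for all }T.\tag{2.3}$$

All solution operators below are holomorphic and polynomially bounded on vertical lines, so the corresponding solutions are smooth in time. Unless stated otherwise, constants depend only on $Q_0$, $Q$ and $D$.

We begin with the empty box: $O=\emptyset$, $\nu=1$, $A=I$.

**Theorem 2.1.** *In the empty box, (2.2) has a unique solution $G(s)f$ for all $s\in\mathbb C_+$ and $f\in L^2(Q)$. For some $r$ and $C_\sigma$,*

$$\|G(s)f\|_{H^1(Q)}\le C_\sigma\big(|s|+1/\operatorname{Re}s\big)^r\|f\|.\tag{2.4}$$

*In particular, there is no exponential growth. If $f$ is supported in a compact set $K\subset Q_0$, then*

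$$\|G(s)f\|_{L^2(Q)}\le C\|f\|,\qquad\text{and hence}\qquad\|u_\sigma\|_{Q,T}\le C\|f\|_{K,T}\quad\text{for all }T.\tag{2.5}$$

*Here $C$ depends only on the geometry, on $K$ and on a lower bound for $\Theta$.*

The proof has two steps. Lemma 2.2 estimates a complex distance, and we then continue the method of images analytically in $s$.

**Lemma 2.2.** *Let $a,b\in\mathbb R^3$ with $a\ne0$ and $\beta:=a\cdot b/|a|\ge0$, and let $s\in\mathbb C_+$. Then $\sum_j(sa_j+b_j)^2\notin(-\infty,0]$, and its principal square root $\rho$ satisfies*

$$\operatorname{Re}\rho\ge|a|\operatorname{Re}s+\beta,\qquad|s||a|\le|\rho|+|b|.\tag{2.6}$$

*Proof.* The sum equals $z^2+e^2$, where $z=s|a|+\beta\in\mathbb C_+$ and $e^2=|b|^2-\beta^2\ge0$. This gives the first assertion. Next,

$$2(\operatorname{Re}\rho)^2=|z^2+e^2|+\operatorname{Re}z^2+e^2\ge|z|^2+\operatorname{Re}z^2=2(\operatorname{Re}z)^2.$$

Finally, $|s|^2|a|^2\le|z|^2\le|\rho|^2+e^2$. ∎

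*Proof of Theorem 2.1.* Extend $\sigma_j$ with period $2L_j$, and let $\Phi(x)=(\int_0^{x_j}\sigma_j)_j$. For $x,y\in Q$ and $m\in\mathbb Z^3$, put

$$y^m_j=2m_jL_j+(-1)^{m_j}y_j,\qquad a=x-y^m,\qquad b=\Phi(x)-\Phi(y^m).$$

Since $\sigma_j\ge0$, we have $a_jb_j\ge0$, so Lemma 2.2 applies. Define $G(s)$ by the kernel

$$G(x,y;s)=\sum_m(-1)^{m_1+m_2+m_3}g_m,\qquad g_m=\frac{s\,e^{-\rho}}{4\pi\rho}.\tag{2.7}$$

• *The bound (2.4).* We have $\partial_{x_j}\rho=(sa_j+b_j)(s+\sigma_j)/\rho$ and $|b|\le\max_j\|\sigma_j\|_\infty|a|$. By (2.6), for some $r_1$,

$$|g_m|+|\nabla_xg_m|\le C_\sigma\big(|s|+1/\operatorname{Re}s\big)^{r_1}\big(|a|^{-1}+|a|^{-2}\big)e^{-|a|\operatorname{Re}s}.$$

The images of $Q$ tile $\mathbb R^3$. Summing over $m$ and integrating in $x$ or in $y$ therefore gives an integral over $a\in\mathbb R^3$. Schur's test yields (2.4), and dominated convergence shows that $G(s):L^2(Q)\to H^1(Q)$ is holomorphic.

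• *Existence.* For real $s>0$, the bi-Lipschitz map $x\mapsto x+\Phi(x)/s$ transforms (2.2) into the Dirichlet problem for $s^2-\Delta$ in the box with half-sides $L_j+\Theta_j/s$. Formula (2.7) is the image series for its Green function. Thus $G(s)f$ vanishes on $\partial Q$ and satisfies (2.2) for $s>0$. Both identities are holomorphic in $s$, so they hold on $\mathbb C_+$.

• *Uniqueness.* If $\mathcal B_s(w,\cdot)=0$, then $\int fw=\mathcal B_s(G(s)f,w)=0$ for all $f$. Hence $w=0$.

• *The bound (2.5).* Let $y\in K$ and $d=\operatorname{dist}(K,\partial Q_0)$. If $b_j\neq0$, then $|a_j|\ge d$. Hence $|\rho|\ge\beta\ge d|b|/|a|$, and (2.6) gives

$$4\pi|g_m|\le\big(|a|^{-1}+d^{-1}\big)e^{-\beta}.$$

When $|m_j|=\max_i|m_i|\ge2$, we have $|a_j|\ge|m_j|L_j$, $|b_j|\ge|m_j|\Theta$ and $|a|\le C|m|$. Thus $\beta\ge c\Theta|m|$, and these terms have a bounded sum. The remaining 27 terms are weakly singular, uniformly in $s$. This proves the first bound in (2.5), and the second follows from (2.3). ∎

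On $Q_0\times Q_0$, the term $m=0$ in (2.7) is the kernel of the free resolvent $R_0(s)=(s^2-\Delta)^{-1}$. We write $G=R_0+H$ on $L^2(Q_0)$. Then $(s^2-\Delta)Hf=0$ in $Q_0$. The next estimate on the reflected field $Hf$ has the correct order at both low and high frequency.

**Lemma 2.3.** *There is $c_0>0$ such that, for $\Theta\ge1$ and $s\in\mathbb C_+$,*

$$\|H(s)\|_{L^2(Q_0)\to L^2(Q_0)}\le Ce^{-c_0\Theta}\frac{|s|}{(1+|s|)^2}.$$

*Proof.* Let $x,y\in Q_0$ and $m\ne0$. The vector $b=-2(m_j\Theta_j)_j$ does not depend on $x$ or $y$. Moreover $|a_j|\ge2|m_j|(L_j-l_j)$ and $c|m|\le|a|\le C|m|$. Hence $\beta\ge c|m|^{-1}\sum_jm_j^2\Theta_j$, which implies $\beta\ge c\Theta|m|$ and $|b|\le C|m|\beta$. For some $c_0>0$ we therefore have

$$(1+|b|)^4e^{-\beta}\le Ce^{-c_0\Theta|m|}.\tag{2.8}$$

Choose $C_1\ge1$ so that $|s|>C_1(1+|b|)$ implies $|s||a|>4|b|$.

• If $|s|\le C_1(1+|b|)$, we use $|\rho|\ge\beta\ge c$ and (2.8) to obtain

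$$|g_m|\le C|s|e^{-\beta}\le Ce^{-c_0\Theta|m|}|s|(1+|s|)^{-2}.$$

• If $|s|>C_1(1+|b|)$, then $\rho=s|a|\tau$, where

$$\tau=\sqrt{1+w},\qquad w=\frac{2\beta}{s|a|}+\frac{|b|^2}{s^2|a|^2},\qquad|w|\le\frac9{16}.$$

We factor $g_m=\alpha\,e^{-s|a|}/(4\pi|a|)$, with

$$\alpha=\tau^{-1}e^{s|a|-\rho},\qquad\rho-s|a|=\frac{2\beta+|b|^2/(s|a|)}{1+\tau}.$$

The derivatives of $\tau$ with respect to $a$ are $O(1)$, and those of $\rho-s|a|$ are $O(|b|)$. Also $|e^{s|a|-\rho}|\le e^{-\beta}$ by (2.6). Thus (2.8) gives $\|\alpha\|_{H^4(Q_0\times Q_0)}\le Ce^{-c_0\Theta|m|}$.

Extend $\alpha$ to a six-dimensional torus. Its Fourier coefficients are absolutely summable, with sum at most $Ce^{-c_0\Theta|m|}$. Each Fourier mode is the product of a unimodular function of $x$ and one of $y$. So the operator with kernel $g_m$ has norm at most

$$Ce^{-c_0\Theta|m|}\,\|1_{Q_0}R_0(s)1_{Q_0^m}\|,$$

where $Q_0^m$ is the $m$th image of $Q_0$. Now

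$$sR_0(s)=\int_0^\infty e^{-st}\cos(t\sqrt{-\Delta})\,dt.$$

By Huygens' principle, $1_{Q_0}\cos(t\sqrt{-\Delta})1_{Q_0^m}$ vanishes for $t$ outside an interval of length $2\operatorname{diam}Q_0$. Hence $\|1_{Q_0}R_0(s)1_{Q_0^m}\|\le C/|s|$.

Summing over $m\neq0$ completes the proof. ∎

## 3. A local problem with a nontrapping scatterer

In this section we also allow the sound-soft obstacle $O=D$. Let $R(s)$ be the solution operator of the Laplace transform of (2.1). We call the scatterer *nontrapping* if there is $M$ such that

$$\|\nabla R(s)f\|_{L^2(Q_0\setminus O)}+(1+|s|)\|R(s)f\|_{L^2(Q_0\setminus O)}\le M\|f\|\tag{3.1}$$

for all $s\in\mathbb C_+$ and $f\in L^2(Q_0\setminus O)$. This follows from the exponential decay of local energy, which holds for smooth sound-soft obstacles that trap no ray [22, 20]. The one case needed in Section 4 is proved in Lemma 3.2.

Fix $\chi\in C_c^\infty(Q_0)$ equal to $1$ near $\overline D$, and set $K=\operatorname{supp}\chi$.

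**Theorem 3.1.** *Assume (3.1). There are $\Theta_0\ge1$ and $C$, depending also on $M$, with the following property. For $\Theta\ge\Theta_0$, $s\in\mathbb C_+$ and $f\in L^2(K\setminus O)$, problem (2.2) has a unique solution $R_\sigma(s)f$, and*

$$\|R_\sigma f\|_{L^2(Q\setminus O)}\le C\|f\|.$$

*Moreover, $R_\sigma f=R(f+\mathcal Nf)$ near $\overline D$, where $\mathcal N(s)$ is a holomorphic family on $L^2(K\setminus O)$ with $\|\mathcal N(s)\|\le Ce^{-c_0\Theta}$.*

*Proof.* We first convert solutions in the whole space into solutions in the box. Let $w\in H^1(\mathbb R^3\setminus\overline O)$ satisfy $(s^2-\Delta)w=f$ outside $\overline D$, with $f$ supported in $K$. Then

$$(1-\chi)w=R_0h,\qquad h=(1-\chi)f+[\Delta,\chi]w.$$

Define

$$\mathcal Gw=\chi w+Gh-\chi Hh.\tag{3.2}$$

This function equals $w+(1-\chi)Hh$ in $Q_0$ and $Gh$ outside $K$. It therefore coincides with $w$ near $\overline D$ and vanishes on $\partial Q$. Outside $\overline D$ it satisfies the PML equation with source $f+[\Delta,\chi]Hh$.

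Since $Hh$ solves the homogeneous equation in $Q_0$, Caccioppoli's inequality gives $\|\nabla Hh\|_{L^2(K)}\le C(1+|s|)\|Hh\|_{L^2(Q_0)}$. By Lemma 2.3,

$$\|[\Delta,\chi]Hh\|\le Ce^{-c_0\Theta}\frac{|s|}{1+|s|}\|h\|.\tag{3.3}$$

Now take $w=Rf$, so that $\|h\|\le C(1+M)\|f\|$. Then $\mathcal GRf$ solves (2.2) with source $f+\mathcal Kf$, where $\mathcal Kf=[\Delta,\chi]Hh$. By (3.3), $\|\mathcal K\|\le C(1+M)e^{-c_0\Theta}$, which is at most $1/2$ for large $\Theta$. We set

$$R_\sigma=\mathcal GR(I+\mathcal K)^{-1},\qquad\mathcal N=(I+\mathcal K)^{-1}-I.$$

The bound in $L^2(Q\setminus O)$ follows from (3.2), (3.1), (2.5) and Lemma 2.3.

For uniqueness, suppose that $\mathcal B_s(w,\cdot)=0$. Then $\int fw=\mathcal B_s(R_\sigma f,w)=0$ for all $f\in L^2(K\setminus O)$, so $w$ vanishes near $\overline D$. Its extension by zero solves the homogeneous problem in the empty box, and $w=0$ by Theorem 2.1. ∎

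**Lemma 3.2.** *The sound-soft obstacle $O=D$ satisfies (3.1). In addition,*

$$\|\partial_nR(s)f\|_{L^2(\Gamma)}\le C\|f\|\qquad\text{for all }s\in\mathbb C_+\text{ and }f\in L^2(Q_0\setminus D).$$

*Proof.* Let $w=Rf\in H^2\cap H^1_0(\mathbb R^3\setminus\overline D)$. Put $p=(1+|x|^2)^{1/2}$ and $\mathcal Mw=\nabla p\cdot\nabla w+\frac12(\Delta p)w$. Integration by parts gives

$$\operatorname{Re}(f,\mathcal Mw)=\operatorname{Re}\big[s^2(w,\mathcal Mw)\big]+\int\nabla^2p\,\nabla w\cdot\nabla\bar w-\frac14\int(\Delta^2p)|w|^2+\frac12\int_\Gamma\partial_np\,|\partial_nw|^2.$$

Here $\nabla^2p\ge p^{-3}I$, $\Delta^2p=-15p^{-7}$, and $\partial_np\ge c>0$ on $\Gamma$.

The number $(w,\mathcal Mw)$ is purely imaginary, and $\|\mathcal Mw\|\le C\|\nabla w\|$ by Hardy's inequality. Using the energy identity, we get

$$\big|\operatorname{Re}[s^2(w,\mathcal Mw)]\big|\le C\operatorname{Re}s\,\big(|s|^2\|w\|^2+\|\nabla w\|^2\big)=C\operatorname{Re}(f,sw).$$

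Let $N^2=\int(p^{-3}|\nabla w|^2+p^{-7}|w|^2)+\int_\Gamma|\partial_nw|^2$. We have shown that

$$N^2\le C\|f\|\big(N+|s|\|w\|_{L^2(Q_0\setminus D)}\big).$$

Testing the equation with $\zeta^2\bar w$, where $\zeta\in C_c^\infty(\mathbb R^3)$ equals $1$ on $Q_0$, gives $|s|^2\|\zeta w\|^2\le C(N^2+\|f\|N)$. Combining the two inequalities, $N+|s|\|\zeta w\|\le C\|f\|$. ∎

## 4. Space-time interface formulation

We now decompose $Q$ into $D$ and $Q\setminus\overline D$, and eliminate the second subdomain. For $g\in H^{1/2}(\Gamma)$, let $w\in H^1(\mathbb R^3\setminus\overline D)$ solve $(s^2-\Delta)w=0$ with trace $g$. Let $w_\sigma$ solve the homogeneous PML equation in $Q\setminus\overline D$, with trace $g$ on $\Gamma$ and $0$ on $\partial Q$. The exact and approximate Steklov–Poincaré operators are

$$\mathcal S_\infty(s)g=-\partial_nw,\qquad\mathcal S_\sigma(s)g=-\partial_nw_\sigma.$$

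Neither depends on the scatterer. As in [16], the energy identity gives the sign of the exact operator:

$$\operatorname{Re}\langle\mathcal S_\infty g,\overline{sg}\rangle=\operatorname{Re}s\,\big(|s|^2\|w\|^2+\|\nabla w\|^2\big)\ge0.\tag{4.1}$$

**Theorem 4.1.** *There are $\Theta_*$ and $C_*$, depending only on $Q_0$, $Q$ and $D$, with the following property. For $\Theta\ge\Theta_*$ and $s\in\mathbb C_+$, the function $w_\sigma$ exists and is unique, and*

$$\mathcal S_\sigma(s)=\mathcal S_\infty(s)+s\,\mathcal E(s),\qquad\|\mathcal E(s)\|_{L^2(\Gamma)\to L^2(\Gamma)}\le\delta:=C_*e^{-c_0\Theta}.\tag{4.2}$$

*The family $\mathcal E$ is holomorphic, and*

$$\|w_\sigma\|_{L^2(Q\setminus D)}\le C(1+|s|)\|g\|_{L^2(\Gamma)}.\tag{4.3}$$

*Proof.* We use the operators of Section 3 for the sound-soft obstacle $O=D$. For $f\in L^2(Q_0\setminus D)$, Green's formula gives $\int wf=\int_\Gamma g\,\partial_nRf$. By Lemma 3.2,

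$$\|w\|_{L^2(Q_0\setminus D)}\le C\|g\|_{L^2(\Gamma)}.$$

Caccioppoli's inequality then shows that $h=[\Delta,\chi]w$ satisfies $\|h\|\le C(1+|s|)\|g\|_{L^2(\Gamma)}$. The function $\mathcal Gw$ of (3.2) has trace $g$ and solves the PML equation with source $k=[\Delta,\chi]Hh$. By (3.3),

$$\|k\|\le Ce^{-c_0\Theta}|s|\,\|g\|_{L^2(\Gamma)}.$$

Thus $w_\sigma=\mathcal Gw-R_\sigma k$ is a solution, and it is unique by Theorem 3.1. The bound (4.3) follows from (2.5), Lemma 2.3 and Theorem 3.1.

Near $\Gamma$ we have $w_\sigma=w-R(k+\mathcal Nk)$. Hence

$$(\mathcal S_\sigma-\mathcal S_\infty)g=\partial_nR(k+\mathcal Nk),$$

and Lemma 3.2 gives (4.2) for $g\in H^{1/2}(\Gamma)$. This space is dense in $L^2(\Gamma)$, and every operator used is holomorphic in $s$. ∎

By (2.3), the operator $\mathcal E(\partial_t)$ has norm at most $\delta$ on $L^2(\Gamma\times(0,T))$ for every $T$.

Denote by $u_1$ and $u_2$ the fields inside and outside $D$. We consider the transmission conditions

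$$u_1=u_2,\qquad A\nabla u_1\cdot n+\varepsilon\,\partial_tu_1=\partial_nu_2\qquad\text{on }\Gamma\times(0,\infty).\tag{4.4}$$

They add the term $\varepsilon s\int_\Gamma uv$ to the left side of (2.2). The first method takes $\varepsilon=0$ and is the usual PML. The second takes $\varepsilon\ge\delta$.

### 4.1. Method 1: Using the natural transmission conditions

**Theorem 4.2.** *Let the scatterer satisfy (3.1), and let $\varepsilon=0$ and $\Theta\ge\Theta_0$. The PML problem has a unique solution, and for every $T>0$,*

$$\|u_\sigma\|_{Q,T}\le C\|f\|_{D,T},\qquad E_D(u_\sigma-u;T)^{1/2}\le Ce^{-c_0\Theta}\|f\|_{D,T}.$$

*The constant depends on $M$, but not on $T$ or on the absorption profiles.*

*Proof.* Existence, uniqueness and the first estimate follow from Theorem 3.1 and (2.3). In $D$, the difference $u_\sigma-u$ coincides with the solution $e$ of (2.1) with source $k=\mathcal N(\partial_t)f$. The energy identity, (3.1) and (2.3) give

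$$E_{\mathbb R^3}(e;T)=\int_0^T(k,\partial_te)\,dt\le M\|k\|_{K,T}^2\le Ce^{-2c_0\Theta}\|f\|_{D,T}^2.\qquad∎$$

### 4.2. Method 2: Using a Robin transmission condition

**Theorem 4.3.** *Let $\Theta\ge\Theta_*$ and $\varepsilon\ge\delta$. For every scatterer, the PML problem with (4.4) has a unique solution. For every $T>0$,*

$$E_D(u_\sigma;T)+(\varepsilon-\delta)\|\partial_tu_\sigma\|_{\Gamma,T}^2\le\frac12\Big(\int_0^T\|\nu^{-1/2}f\|\,dt\Big)^2,\tag{4.5}$$

$$\|\partial_tu_\sigma\|_{Q\setminus D,T}\le C\big(\|\partial_tu_\sigma\|_{\Gamma,T}+\|\partial_t^2u_\sigma\|_{\Gamma,T}\big).\tag{4.6}$$

*For $\varepsilon=2\delta$, the error satisfies*

$$E_D(u_\sigma-u;T)\le\tfrac94\,\delta\,\|\partial_tu\|_{\Gamma,T}^2.\tag{4.7}$$

*Proof.* By Theorem 4.1, the problem is equivalent to a problem in $D$ with the boundary operator $\mathcal S_\infty+s(\varepsilon+\mathcal E)$. Extend its unknown to a function $U$ on $\mathbb R^3\setminus\overline O$ by solving the exact exterior problem. An equivalent formulation is then

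$$\int_{\mathbb R^3\setminus O}\big(s^2\nu Uv+A\nabla U\cdot\nabla v\big)+s\int_\Gamma\big((\varepsilon+\mathcal E)U\big)v=\int fv\tag{4.8}$$

for all $v\in H^1(\mathbb R^3\setminus\overline O)$, where $U$ and $v$ vanish on $\partial O$ in the sound-soft case.

For $v=\overline{sU}$, the real part of the left side is at least

$$c\operatorname{Re}s\,\big(|s|^2\|U\|^2+\|\nabla U\|^2\big),$$

where $c>0$ depends on $\nu$ and $A$. The Lax–Milgram theorem gives a unique solution for every $s\in\mathbb C_+$. It is holomorphic in $s$ and polynomially bounded on vertical lines.

Return to the time domain and test with $\partial_tU$. Since $\|\mathcal E(\partial_t)\|\le\delta$, we obtain

$$E_{\mathbb R^3}(U;T)+(\varepsilon-\delta)\|\partial_tU\|_{\Gamma,T}^2\le y(T):=\int_0^T\|\nu^{-1/2}f\|\,\big(2E_{\mathbb R^3}(U;t)\big)^{1/2}dt.$$

Thus $y'\le\|\nu^{-1/2}f\|\sqrt{2y}$. Integrating this inequality gives (4.5), because $U=u_\sigma$ in $D$.

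Estimate (4.6) follows from (4.3), (2.3) and the inequality $1+|s|\le\sqrt2\,|1+s|$ on $\mathbb C_+$.

Finally, $e=U-u$ satisfies (4.8) with right side $-s\int_\Gamma((\varepsilon+\mathcal E)u)v$. For $\varepsilon=2\delta$, testing with $\partial_te$ gives

$$E_{\mathbb R^3}(e;T)+\delta\|\partial_te\|_{\Gamma,T}^2\le3\delta\,\|\partial_tu\|_{\Gamma,T}\|\partial_te\|_{\Gamma,T}.$$

Young's inequality yields (4.7). ∎

*Remark.* For $\varepsilon>\delta$, applying (4.5) to $f$ and $\partial_tf$ bounds the right side of (4.6) independently of $T$. For any scatterer, the trace theorem and the energy estimates for $u$ and $\partial_tu$ show that $\|\partial_tu\|^2_{\Gamma,T}=O(T)$. The choice of $\Theta_*$ and $\varepsilon$ requires no knowledge of the scatterer.

## 5. An unstable test case

We now show that Method 1 cannot be stable for all scatterers. After a change of units, which leaves the $\Theta_j$ unchanged, we may assume that the unit ball $B$ satisfies $\overline B\subset D$. We take $O=\emptyset$, $A=I$, $\nu=\nu_0>1$ in $B$, and $\nu=1$ elsewhere.

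**Theorem 5.1.** *For every choice of absorption profiles with $\Theta>0$, there are arbitrarily large $\nu_0$ for which one can find $s\in\mathbb C_+$ and $w\in H_0^1(Q)\setminus\{0\}$ with $\mathcal B_s(w,\cdot)=0$. Thus the usual PML has the exponentially growing mode $e^{st}w$.*

Let $\mathcal T(s)$ be the compression of $G(s)$ to $L^2(B)$. In Lemma 5.2 we find an eigenvalue of $\mathcal T(i\omega)$ whose imaginary part has the sign opposite to that caused by radiation. We then deduce the theorem by continuity.

**Lemma 5.2.** *The family $\mathcal T$ extends holomorphically to a disc about $0$, with compact values. There is an eigenvalue $\mu_0>0$ of $\mathcal T(0)$ such that, for small $\omega>0$, all eigenvalues $\mu$ of $\mathcal T(i\omega)$ issuing from $\mu_0$ satisfy $\operatorname{Im}\mu>0$.*

*Proof.* • *Expansion at $s=0$.* Define

$$h(X,Y;s)=\sum_{m\ne0}(-1)^{m_1+m_2+m_3}\frac{e^{-\rho_m}}{4\pi\rho_m},\qquad\rho_m^2=\sum_j\big(X_j-(-1)^{m_j}Y_j-2m_j(\Theta_j+sL_j)\big)^2.$$

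For $(X,Y,s)$ near $0$ in $\mathbb C^7$ we have $\operatorname{Re}\rho_m\ge\Theta|m|$, so $h$ is holomorphic there. By (2.7), $\mathcal T=\mathcal C+\mathcal Z$, where $\mathcal C$ and $\mathcal Z$ have the kernels

$$\frac{\cosh(s|x-y|)}{4\pi|x-y|}\qquad\text{and}\qquad s\,q(sx,sy;s),$$

with

$$q(X,Y;s)=h(X,Y;s)-\frac{\sinh|X-Y|}{4\pi|X-Y|}.$$

The last term is an entire function of $(X,Y)$. This gives the holomorphic extension. The operator $\mathcal C(i\omega)$ is self-adjoint and commutes with rotations.

Let $P$ be the orthogonal projection of $L^2(B)$ onto the functions whose angular part has degree $\ell$. It annihilates polynomials of degree less than $\ell$. Taylor's formula therefore gives

$$\|\mathcal Z\|=O(|s|),\qquad\|\mathcal ZP\|+\|P\mathcal Z\|=O(|s|^{\ell+1}),\qquad P\mathcal ZP=s^{2\ell+1}Pq_\ell P+O(|s|^{2\ell+2}).\tag{5.1}$$

Here $q_\ell$ is the operator whose kernel is the part of $q(\cdot,\cdot\,;0)$ that is homogeneous of degree $\ell$ in each variable. This kernel is real and symmetric.

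• *The sign of $q_\ell$.* For real $X$ and $Y$, $h(X,Y;0)$ is the regular part of the Dirichlet Green function of $1-\Delta$ in the box $\prod_j(-\Theta_j,\Theta_j)$. This box lies in the ball of radius $r_*=(\sum_j\Theta_j^2)^{1/2}$. By the variational principle, the Green operator of the box is bounded above, as a quadratic form, by that of the ball.

Let $i_\ell$ and $k_\ell$ be the modified spherical Bessel functions, normalized by $i_0(r)=\sinh r/r$ and $k_0(r)=e^{-r}/r$. Let $\mathcal Y_{\ell j}$ be real orthonormal spherical harmonics, and put

$$\Pi_\ell(X,Y)=i_\ell(|X|)\,i_\ell(|Y|)\sum_j\mathcal Y_{\ell j}(X/|X|)\,\mathcal Y_{\ell j}(Y/|Y|).$$

The regular part for the ball is $-\sum_\ell t_\ell\Pi_\ell$, where $t_\ell=k_\ell(r_*)/i_\ell(r_*)$. Also

$$\frac{\sinh|X-Y|}{4\pi|X-Y|}=\sum_\ell(-1)^\ell\Pi_\ell.$$

Hence, as quadratic forms on functions supported near $0$,

$$q(\cdot,\cdot\,;0)\le-\sum_\ell\big(t_\ell+(-1)^\ell\big)\Pi_\ell.$$

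Since $t_\ell\to\infty$, we can fix an odd $\ell$ with $t_\ell>1$. Apply the inequality to $v(\cdot/\eta)$, where $v=Pv$, and let $\eta\to0$. Using $i_\ell(r)\sim r^\ell/(2\ell+1)!!$, we find

$$(q_\ell v,v)\le-\frac{t_\ell-1}{((2\ell+1)!!)^2}\sum_j\Big|\int_B|x|^\ell\,\mathcal Y_{\ell j}\,v\Big|^2.\tag{5.2}$$

• *The eigenvalue $\mu_0$.* The operator $\mathcal T(0)=\mathcal C(0)$ is the Newtonian potential on $B$. Its eigenfunctions of degree $\ell'$ are $j_{\ell'}(\kappa|x|)\mathcal Y_{\ell'j}$, with eigenvalue $\kappa^{-2}$. Matching with the exterior harmonic function $|x|^{-\ell'-1}\mathcal Y_{\ell'j}$ gives the condition $J_{\ell'-1/2}(\kappa)=0$.

Let $\kappa$ be the first positive zero of $J_{\ell-1/2}$, and let $\mu_0=\kappa^{-2}$. Bessel functions of distinct half-integer orders have no common positive zero [24, §15.28]. So the eigenspace $W$ of $\mu_0$ is spanned by the functions $j_\ell(\kappa|x|)\mathcal Y_{\ell j}$. Since $j_\ell(\kappa r)>0$ for $0<r\le1$, (5.2) gives, for some $c_1>0$,

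$$(q_\ell v,v)\le-c_1\|v\|^2\qquad\forall v\in W.\tag{5.3}$$

• *Perturbation.* Let $\mathcal T(i\omega)v=\mu v$, with $\|v\|=1$ and $\mu\to\mu_0$ as $\omega\to0$. Then $\operatorname{dist}(v,W)\to0$. On the range of $I-P$, the operator $\mu-\mathcal C(i\omega)$ has a uniformly bounded inverse. From

$$(\mu-\mathcal C)(I-P)v=(I-P)\mathcal Zv$$

and (5.1), we obtain $\|(I-P)v\|=O(\omega^{\ell+1})$.

Since $\ell$ is odd, $(i\omega)^{2\ell+1}=-i\omega^{2\ell+1}$. Using (5.1) once more,

$$\operatorname{Im}\mu=\operatorname{Im}(\mathcal Zv,v)=-\omega^{2\ell+1}(q_\ell Pv,Pv)+O(\omega^{2\ell+2}).$$

By (5.3), this is positive for small $\omega$. ∎

*Proof of Theorem 5.1.* Fix a small $\omega>0$, and let $s=\omega e^{i\theta}$ with $\pi/4\le\theta\le\pi/2$. The eigenvalues of $\mathcal T(s)$ issuing from $\mu_0$ are those of a continuous matrix family. We may therefore select a continuous branch $\mu(\theta)$ [17, §II.5.2], with $|\arg\mu(\theta)|<\pi/4$.

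The function $2\theta+\arg\mu(\theta)$ is less than $\pi$ at $\theta=\pi/4$. By Lemma 5.2, it is greater than $\pi$ at $\theta=\pi/2$. So it equals $\pi$ at some $\theta<\pi/2$. At that point $\operatorname{Re}s>0$ and $s^2\mu<0$. Define

$$\nu_0=1-\frac1{s^2\mu}>1.$$

This number tends to infinity as $\omega\to0$.

Let $v$ be a corresponding eigenfunction, extended by zero, and set $w=-s^2(\nu_0-1)G(s)v$. Then $w=v$ in $B$. Hence $w$ solves the empty-box problem with source $-s^2(\nu_0-1)1_Bw$, which is the equation $\mathcal B_s(w,\cdot)=0$. ∎

*Remark.* The growing mode is excited by sources in $B$. If the transform of $u_\sigma$ converged in $V$ on a half-plane containing $s$, then testing (2.2) with $w$ would give $\int_Bf(s)\,w=0$. Theorem 5.1 also shows that $\mathcal S_\sigma$ cannot satisfy the inequality in (4.1) throughout $\mathbb C_+$, since otherwise $\mathcal B_s$ would be injective for every scatterer.

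## 6. Conclusion

We have analyzed the Cartesian PML for the three-dimensional wave equation, with edges, corners and arbitrary bounded absorption profiles, through its operator on a space-time interface. The usual layer is stable in the empty box, and converges uniformly in time for nontrapping scatterers. However large the absorption, it is unstable for some penetrable balls. Its interface operator fails to be positive by an exponentially small amount, and a Robin term of that size restores an energy estimate for every scatterer and all times.

The unstable modes we construct grow slowly, at rates that tend to zero as $\nu_0\to\infty$. Our results concern the continuous scalar problem. Maxwell's equations, elasticity and the effect of discretization are not treated here.

## References

[1] S. Abarbanel, D. Gottlieb and J. S. Hesthaven, *Long time behavior of the perfectly matched layer equations in computational electromagnetics*, J. Sci. Comput., 17 (2002).

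[2] D. Baffet, M. J. Grote, S. Imperiale and M. Kachanovska, *Energy decay and stability of a perfectly matched layer for the wave equation*, J. Sci. Comput., 81 (2019).

[3] L. Banjai, C. Lubich and F.-J. Sayas, *Stable numerical coupling of exterior and interior problems for the wave equation*, Numer. Math., 129 (2015).

[4] E. Bécache, S. Fauqueux and P. Joly, *Stability of perfectly matched layers, group velocities and anisotropic waves*, J. Comput. Phys., 188 (2003).

[5] E. Bécache and P. Joly, *On the analysis of Bérenger's perfectly matched layers for Maxwell's equations*, M2AN Math. Model. Numer. Anal., 36 (2002).

[6] E. Bécache and M. Kachanovska, *Stability and convergence analysis of time-domain perfectly matched layers for the wave equation in waveguides*, SIAM J. Numer. Anal., 59 (2021).

[7] J.-P. Bérenger, *A perfectly matched layer for the absorption of electromagnetic waves*, J. Comput. Phys., 114 (1994).

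[8] J. H. Bramble and J. E. Pasciak, *Analysis of a Cartesian PML approximation to acoustic scattering problems in $\mathbb R^2$ and $\mathbb R^3$*, J. Comput. Appl. Math., 247 (2013).

[9] Z. Chen and X. Wu, *Long-time stability and convergence of the uniaxial perfectly matched layer method for time-domain acoustic scattering problems*, SIAM J. Numer. Anal., 50 (2012).

[10] W. C. Chew and W. H. Weedon, *A 3D perfectly matched medium from modified Maxwell's equations with stretched coordinates*, Microwave Opt. Technol. Lett., 7 (1994).

[11] J. De Moerloose and M. A. Stuchly, *Behavior of Berenger's ABC for evanescent waves*, IEEE Microwave Guided Wave Lett., 5 (1995).

[12] J. Diaz and P. Joly, *A time domain analysis of PML models in acoustics*, Comput. Methods Appl. Mech. Engrg., 195 (2006).

[13] J. Galkowski, D. Lafontaine and E. A. Spence, *Perfectly-matched-layer truncation is exponentially accurate at high frequency*, SIAM J. Math. Anal., 55 (2023).

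[14] M. J. Grote and I. Sim, *Efficient PML for the wave equation*, preprint, 2010.

[15] L. Halpern and J. Rauch, *Perfectly matched layers on cubic domains for Pauli's equations*, Ann. Fac. Sci. Toulouse Math., 2024.

[16] T.-T.-P. Hoang, J. Jaffré, C. Japhet, M. Kern and J. E. Roberts, *Space-time domain decomposition methods for diffusion problems in mixed formulations*, SIAM J. Numer. Anal., 51 (2013).

[17] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[18] M. Lassas and E. Somersalo, *Analysis of the PML equations in general convex geometry*, Proc. Roy. Soc. Edinburgh Sect. A, 131 (2001).

[19] W. Lu, J. Lai and H. Wu, *On well-posedness of UPML method for wave scattering in layered media*, preprint, 2019.

[20] R. B. Melrose and J. Sjöstrand, *Singularities of boundary value problems I, II*, Comm. Pure Appl. Math., 31 (1978) and 35 (1982).

[21] C. S. Morawetz, *Time decay for the nonlinear Klein–Gordon equation*, Proc. Roy. Soc. London Ser. A, 306 (1968).

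[22] C. S. Morawetz, J. V. Ralston and W. A. Strauss, *Decay of solutions of the wave equation outside nontrapping obstacles*, Comm. Pure Appl. Math., 30 (1977).

[23] J. Sjöstrand and M. Zworski, *Complex scaling and the distribution of scattering poles*, J. Amer. Math. Soc., 4 (1991).

[24] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
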